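\documentclass[10pt,twoside]{siamltex}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[section]{algorithm}
\usepackage{algorithmic}

\newtheorem{remark}{Remark}
\def\e{{\varepsilon}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}

\title{The sharp convergence radius of the matrix-algebraic Stiefel logarithm
under the canonical metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Zimmermann's algorithm for the Riemannian logarithm on the Stiefel
manifold converges to the unique shortest geodesic whenever the input points satisfy
$\e=\|U-\tilde U\|_2<\sqrt2$, and that every step reduces the error by the factor
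$0.48\,\e^2$. The radius $\sqrt2$ is optimal; the known guarantee was $\e<0.0912$.
We also give a sharp, dimension-free test for the minimality of a Stiefel geodesic
and determine the injectivity radius under the canonical metric, confirming the
value $0.9132\ldots\pi$ conjectured by Absil and Mataigne.
\end{abstract}

\begin{keywords}
Stiefel manifold, Riemannian logarithm, matrix logarithm, convergence radius,
minimal geodesic, injectivity radius
\end{keywords}

\begin{AMS}
15A16, 15B10, 53C22, 53C30, 65F60
\end{AMS}

\section{Introduction}
Let $\mathcal M$ be a complete, connected Riemannian manifold. Any two points
$p_0,p_1\in\mathcal M$ are joined by a shortest geodesic $[0,1]\to\mathcal M$.
If there is only one, its initial velocity is the {\em Riemannian logarithm}
$\Log_{p_0}(p_1)$. The supremum of all lengths up to which every geodesic is shortest
is the {\em injectivity radius}. A numerical method for the logarithm therefore
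raises two questions: for which inputs does it converge, and is the geodesic that it
finds the shortest one?

On the Stiefel manifold $St(n,p)$ with the canonical metric, the logarithm has in
general no closed form \cite{WangLim}. A standard method is the iteration that
Rentmeesters \cite{Rentmeesters} obtained as a gradient descent and that
Zimmermann \cite{Zimmermann} derived independently by matrix algebra. The main theorem
of \cite{Zimmermann} states that it converges linearly, with a factor below $\frac12$,
if $\e:=\|U-\tilde U\|_2<0.0912$.

\paragraph{Original contribution}
Let $\omega=2.02875\ldots$ be the smallest positive solution of $\tan t=-t$.
We prove the following.
\begin{itemize}
\item The unmodified algorithm of \cite{Zimmermann} converges to the unique shortest
geodesic for all $\e<\sqrt2$, and each step contracts the error by $0.48\,\e^2$
(Theorem~\ref{thm:main}). No larger radius is possible.
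\item A geodesic whose skew-symmetric generator has spectral norm below $\omega$ is the
unique shortest one, whatever its length (Theorem~\ref{thm:minimal}).
The constant $\omega$ is optimal.
\item For $2\le p\le n-2$, the injectivity radius of $St(n,p)$ is $\sqrt2\,\omega$
(Theorem~\ref{thm:inj}).
\end{itemize}
We also obtain sharp asymptotic rates, including one for the accelerated iteration of
\cite{ZH}, and convergence results for arbitrary starting matrices.
The convergence proof rests on an exact formula for the error after one step, which
takes the place of the Baker--Campbell--Hausdorff (BCH) series.

\paragraph{Comparison with previous work}
Zimmermann and H\"uper \cite{ZH} accelerated the iteration by means of a Sylvester
equation, and Mataigne, Zimmermann and Miolane \cite{MZM} extended it to a family of
metrics. Their rate estimates are conditional. For instance, \cite[Prop.~7]{ZH} assumes
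that the iteration converges and that the logarithms of all iterates have spectral norm
below some $\delta<1$; it then gives the asymptotic factor
$\frac{6}{6-\delta^2}\frac{\delta^4}{1-\delta}$.
To our knowledge, the radius $0.0912$ has not been enlarged before. Its distance from
the observed behavior is pointed out in \cite[Rem.~4.2]{MZM}.

The injectivity radius is known to lie between $\sqrt{4/5}\,\pi\approx0.894\pi$ and
$\sqrt2\,\omega\approx0.913\pi$. The lower bound comes from a curvature estimate
\cite{Rentmeesters,ZS}. The upper bound comes from conjugate points found by
Absil and Mataigne \cite{AM} and by Stoye and Zimmermann \cite{SZ}, and equality is
conjectured in \cite{AM}. The work \cite{SMAZ} determines the radius for many other
metrics but leaves the canonical one open. Our contribution is the matching lower bound.

Minimality radii in the operator norm for homogeneous spaces of unitary groups appear in
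\cite{DMR,ALR} and recently in \cite{Larotonda}. The last two works rely on convexity of
the distance from the identity. In our setting that convexity is lost beyond the
spectral norm $\pi/2<\omega$, and we use a determinant inequality instead.

\paragraph{Organization}
Section~\ref{sec:stiefel} collects the matrix tools. Section~\ref{sec:alg} states the
algorithm and decides when its fixed points are minimal. The main theorem is proved in
Section~\ref{sec:conv}. Section~\ref{sec:examples} contains the extremal examples and
further convergence results, and Section~\ref{sec:concl} concludes.

\paragraph{Notational specifics}
Throughout, $n>p$. We write $e^X$ for the matrix exponential and $\log$ for the principal
logarithm. Thus, if $V$ is orthogonal and has no eigenvalue $-1$, then $\log V$ is real,
skew-symmetric and $\|\log V\|_2<\pi$. ``Skew'' means real skew-symmetric,
$\sym Z=\frac12(Z+Z^T)$, $\preceq$ is the Loewner order, and $\langle\cdot,\cdot\rangle$
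is the Frobenius inner product. Square matrices of order $p+r$ are partitioned into
blocks of sizes $p$ and $r$. The lower diagonal block of $Z$ is $[Z]_{22}$, and
\[
E=\begin{pmatrix}I_p\\0\end{pmatrix},\qquad
\hat Z=\begin{pmatrix}0&0\\0&Z\end{pmatrix}\ (Z\in\C^{r\times r}),\qquad
\hat y=\begin{pmatrix}0\\y\end{pmatrix}\ (y\in\C^r).
\]

\section{The Stiefel manifold in block-matrix representation}
\label{sec:stiefel}
We equip $St(n,p)=\{U\in\R^{n\times p}\mid U^TU=I_p\}$ with the canonical metric
$\|\Delta\|_U^2=\tr(\Delta^T(I-\frac12UU^T)\Delta)$. A skew matrix
\[
L=\begin{pmatrix}A&-B^T\\B&C\end{pmatrix}
\]
of order $p+r$ is called {\em horizontal} if $C=0$. Let $Q\in St(n,r)$ with $Q^TU=0$.
A horizontal $L$ is the {\em lift} of the tangent vector $\Delta=UA+QB$, and by
\cite[\S2.4]{EAS},
\begin{equation}\label{eq:exp}
\Exp_U(\Delta)=(U,Q)\,e^LE,\qquad \|\Delta\|_U^2=\tfrac12\|L\|_F^2 .
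\end{equation}
For $r=n-p$, every tangent vector has exactly one lift. Appending columns to $Q$ merely
pads $L$ with zeros.

All rates will be expressed through the functions
\[
h(x)=1-\frac x2\cot\frac x2=\sum_{j\ge1}\frac{2\zeta(2j)}{(2\pi)^{2j}}\,x^{2j},
\qquad
q(t,x)=\frac{h(x+t)+h(x-t)}2,
\]
defined for $|x|<2\pi$ and $|t|+|x|<2\pi$, respectively. Because the coefficients are
positive, $h$ is convex and $h(x)/x^2$ increases with $|x|$ from the value $\frac1{12}$.
Likewise, $q$ is a power series in $t^2$ and $x^2$ with nonnegative coefficients and
without constant term. Hence $q$ increases with $|t|$ and $|x|$, and
\begin{equation}\label{eq:q}
q(t,x)\ge h(x),\qquad q(t,0)=h(t),\qquad
q(\lambda t,\lambda x)\le\lambda^2q(t,x)\quad(0\le\lambda\le1).
\end{equation}
Note that $h(\pi)=1$ and $h(2\omega)=2$.

For skew $L,L'$, define the operator $\cA_{L,L'}Z=-i(ZL'-LZ)$ on complex matrices.
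If $Lv_j=ix_jv_j$ and $L'v_k'=ix_k'v_k'$ with orthonormal bases $(v_j)$, $(v_k')$, then
the matrices $v_j(v_k')^H$ form an orthonormal eigenbasis of $\cA_{L,L'}$ with the real
eigenvalues $x_k'-x_j$. For $\|L\|_2,\|L'\|_2<\pi$, we may thus set
\[
T_{L,L'}Z=\bigl[h(\cA_{L,L'})\hat Z\bigr]_{22},\qquad T_L=T_{L,L}.
\]
These operators are self-adjoint and positive semidefinite. Since $h$ is even, $T_L$ maps
skew matrices to skew matrices, and we always consider it on that space.

The next lemma is a divided-difference form of the classical formula for the derivative
of the logarithm.

\begin{lemma}\label{lem:twopoint}
Let $L,L'$ be skew with $\|L\|_2,\|L'\|_2<\pi$. Put $W=e^{-L}e^{L'}-I$ and
$\beta=\frac12(\|L\|_2+\|L'\|_2)$. Then
\begin{align}
L'-L&=W-h(\cA_{L,L'})W-\tfrac12(WL'-LW),\label{eq:twopoint}\\
\|L'-L\|_F&\le\frac{\beta}{\sin\beta}\,\|e^{L'}-e^L\|_F.\label{eq:lip}
\end{align}
Moreover, for every skew $Z$,
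\begin{equation}\label{eq:dlog}
\frac{d}{ds}\Big|_{s=0}\log(e^Le^{sZ})=Z-h(\cA_{L,L})Z-\tfrac12(ZL-LZ).
\end{equation}
\end{lemma}
\begin{proof}
With $\cA=\cA_{L,L'}$, we have $L'-L=i\cA(I)$ and $W=e^{i\cA}(I)-I$. Now use
\begin{equation}\label{eq:scalar}
\frac{ix}{e^{ix}-1}=1-h(x)-\frac{ix}2,\qquad
\Bigl|\frac{ix}{e^{ix}-1}\Bigr|=\frac{x/2}{\sin(x/2)}\qquad(|x|<2\pi)
\end{equation}
on the spectrum of $\cA$, which lies in $[-2\beta,2\beta]$. This gives
\eqref{eq:twopoint} and \eqref{eq:lip}. For \eqref{eq:dlog}, take $L'=\log(e^Le^{sZ})$ in
\eqref{eq:twopoint}, divide by $s$ and let $s\to0$.
\end{proof}

\begin{lemma}\label{lem:T}
Let $L\ne0$ be horizontal with $t=\|L\|_2<\pi$ and $d=\|L\|_F/\sqrt2$. For skew $\Gamma$,
\begin{equation}\label{eq:Tspec}
\tfrac16\|\Gamma B\|_F^2\le\langle T_L\Gamma,\Gamma\rangle
\le\frac{h(2t)}{2t^2}\|\Gamma B\|_F^2\le\frac{h(2t)}2\|\Gamma\|_F^2 .
\end{equation}
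If $d<\pi$, then also
\begin{equation}\label{eq:Tfrob}
\langle T_L\Gamma,\Gamma\rangle\le\frac{h(\sqrt2\,d)}2\|\Gamma\|_F^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cA=\cA_{L,L}$. Since $C=0$, the only nonzero blocks of $\hat\Gamma L-L\hat\Gamma$
are $\Gamma B$ and $B^T\Gamma$. Hence $\|\cA\hat\Gamma\|_F^2=2\|\Gamma B\|_F^2$.
The space of complex skew-symmetric matrices is invariant under $\cA$. It has the
eigenbasis $v_jv_k^T-v_kv_j^T$, $j<k$, with eigenvalues $-(x_j+x_k)$.
If these lie in $[-\beta,\beta]$ with $\beta<2\pi$, then
$x^2/12\le h(x)\le x^2h(\beta)/\beta^2$ on that interval yields
\[
\tfrac16\|\Gamma B\|_F^2\le\langle T_L\Gamma,\Gamma\rangle
\le\frac{2h(\beta)}{\beta^2}\|\Gamma B\|_F^2 .
\]
Taking $\beta=2t$ and using $\|B\|_2\le t$ proves \eqref{eq:Tspec}.

The $x_j$ are symmetric about zero, so the squares of the positive ones sum to $d^2$,
and so do the squares of the negative ones. Thus $|x_j+x_k|\le\sqrt2\,d$ for $j\ne k$,
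and we may take $\beta=\sqrt2\,d$. The nonzero singular values of $\Gamma$ occur in
pairs. As in \cite{ZS}, this gives
$\|\Gamma B\|_F^2\le\frac12\|\Gamma\|_F^2\|B\|_F^2\le\frac12d^2\|\Gamma\|_F^2$,
and \eqref{eq:Tfrob} follows.
\end{proof}

\section{The Stiefel log algorithm and its minimal solutions}
\label{sec:alg}
Let $U,\tilde U\in St(n,p)$ and $\e=\|U-\tilde U\|_2$. Write $\tilde U=UM+QN$, where
$M=U^T\tilde U$, $Q\in St(n,r)$ and $Q^TU=0$. The set of {\em completions} is
\[
\cF=\left\{V=\begin{pmatrix}M&X\\N&Y\end{pmatrix}\ \Big|\ V^TV=I_{p+r}\right\}.
\]
Two completions differ by a right factor $\operatorname{diag}(I_p,\Psi)$ with orthogonal
$\Psi$, and $\|(V-I)E\|_2=\e$ for all $V\in\cF$. By \eqref{eq:exp}, every horizontal $L$
with $e^L\in\cF$ yields a geodesic from $U$ to $\tilde U$. We begin with two conditions
under which this geodesic is the right one.

\begin{theorem}\label{thm:minimal}
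Let $L$ be horizontal with $e^L\in\cF$ and $\|L\|_2<\omega$. Then $L$ is the lift of the
initial velocity of the unique shortest geodesic from $U$ to $\tilde U$.
\end{theorem}
\begin{proof}
After padding $L$ with zeros, we may assume $r=n-p$. Fix $t>0$ with
$\|L\|_2\le t<\omega$, and put $V=e^L$ and $H=-iL$. For orthogonal $V'$ with eigenvalues
$e^{i\varphi_j}$, $|\varphi_j|\le\pi$, let $f(V')=\frac12\sum_j\varphi_j^2$. We claim that
\begin{equation}\label{eq:growth}
f(V')\ge f(V)+\frac{2-h(2t)}4\,\|V'-V\|_F^2\qquad\text{for all }V'\in\cF.
\end{equation}
This implies the theorem. Indeed, $h(2t)<2$, and the lift $L'$ of any geodesic from $U$
to $\tilde U$ satisfies
$\frac12\|L'\|_F^2\ge f(e^{L'})\ge f(V)=\frac12\|L\|_F^2$.
Equality forces $\|L'\|_2\le\pi$ and $e^{L'}=V$, hence $L'=\log V=L$.

To prove \eqref{eq:growth}, we use the Fourier series
\[
\int_0^1\log|1+se^{i\varphi}|^2\,\frac{ds}s
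=2\sum_{j\ge1}\frac{(-1)^{j+1}\cos j\varphi}{j^2}
=\frac{\pi^2}6-\frac{\varphi^2}2\qquad(|\varphi|\le\pi).
\]
Write $V'=V(I+\hat D)$ with $I+D$ orthogonal, and let $Z_s=[sV(I+sV)^{-1}]_{22}$.
Then $\det(I+sV')=\det(I+sV)\det(I+Z_sD)$. Every invertible real $r\times r$ matrix $G$
satisfies $\log(\det G)^2\le\|G\|_F^2-r$. Therefore
\[
f(V')-f(V)=-\int_0^1\log\bigl(\det(I+Z_sD)\bigr)^2\,\frac{ds}s
\ge-\int_0^1\bigl(2\tr(Z_sD)+\|Z_sD\|_F^2\bigr)\frac{ds}s .
\]
The matrix
\[
S=\int_0^1Z_s\frac{ds}s=[\log(I+V)]_{22}=\bigl[\log(2\cos(H/2))+L/2\bigr]_{22}
\]
is symmetric, because $L$ is horizontal. Since $D+D^T=-DD^T$, we get
$2\tr(SD)=-\tr(D^TSD)$. With $R_s=I-2Z_s$, we have
$\sym Z_s-Z_s^TZ_s=\frac14(I-R_s^TR_s)$, and so
\begin{equation}\label{eq:cert}
f(V')-f(V)\ge\frac14\int_0^1\tr\bigl(D^T(I-R_s^TR_s)D\bigr)\frac{ds}s .
\end{equation}
Now define
\begin{equation}\label{eq:sigma}
\rho_s(x)=\frac{1-se^{ix}}{1+se^{ix}},\qquad
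\sigma_s(x)=\rho_s(x)-\frac x{2t}\bigl(\rho_s(t)-\rho_s(-t)\bigr).
\end{equation}
Then $R_s=[\rho_s(H)]_{22}=[\sigma_s(H)]_{22}$, again because $[H]_{22}=0$. Hence
$R_s^TR_s\preceq[\sigma_s(H)^H\sigma_s(H)]_{22}$. Applying
Proposition~\ref{prop:integral} to the eigenvalues of $H$ gives
\[
\int_0^1(I-R_s^TR_s)\frac{ds}s\succeq(2-h(2t))I .
\]
As $\|D\|_F=\|V'-V\|_F$, \eqref{eq:cert} yields \eqref{eq:growth}.
\end{proof}

\begin{theorem}\label{thm:inj}
Every geodesic of length less than $\sqrt2\,\omega$ on $St(n,p)$ is the unique shortest
geodesic between its endpoints. For $2\le p\le n-2$, the injectivity radius equals
$\sqrt2\,\omega=0.9132\ldots\pi$.
\end{theorem}
\begin{proof}
By Klingenberg's lemma \cite[Ch.~III, Prop.~4.13]{Sakai}, the injectivity radius at $U$ is
the minimum of the conjugate radius at $U$ and half the length of a shortest nontrivial
geodesic loop at $U$. We take $r=n-p$.

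Loops have length at least $2\pi$, as is known \cite{Rentmeesters,AM}. Indeed, if
$\|L\|_2<2\pi$, then $\ker(e^L-I)=\ker L$. So $e^LE=E$ implies $LE=0$, and $L=0$ if $L$ is
horizontal. It remains to note that $\|L\|_2\le\|L\|_F/\sqrt2$ for skew $L$.

Now let $L\neq0$ be horizontal with $d=\|L\|_F/\sqrt2<\sqrt2\,\omega$. Then
$\|L\|_2\le d<\pi$. Suppose that $L$ corresponds to a critical point of $\Exp_U$.
Then there is a horizontal $\dot L\ne0$ with $\frac d{ds}|_{s=0}\,e^{L+s\dot L}E=0$.
This means that $\frac d{ds}|_{s=0}\,e^{L+s\dot L}=e^L\hat\Gamma$ for a skew $\Gamma$.
By \eqref{eq:dlog},
\[
\dot L=\hat\Gamma-h(\cA_{L,L})\hat\Gamma-\tfrac12(\hat\Gamma L-L\hat\Gamma).
\]
Thus $\Gamma\ne0$, and the lower diagonal block gives $T_L\Gamma=\Gamma$. This contradicts
\eqref{eq:Tfrob}, since $h(\sqrt2\,d)<h(2\omega)=2$.
Hence the injectivity radius is at least $\sqrt2\,\omega$.

For $2\le p\le n-2$, there is a conjugate point along a geodesic of length
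$\sqrt2\,\omega$ \cite{AM,SZ}; we recover it in Section~\ref{sec:special}.
\end{proof}

Alg.~\ref{alg:log} is the method of \cite{Zimmermann} for finding a horizontal $L$ with
$e^L\in\cF$. It starts from a {\em Procrustes completion}, that is, a completion whose
block $Y_0$ is symmetric positive semidefinite. Such a completion is obtained from an
arbitrary one through the polar decomposition of its block $Y$.

\begin{algorithm}
\caption{Stiefel logarithm \cite{Zimmermann}}
\label{alg:log}
\begin{algorithmic}[1]
\REQUIRE $U,\tilde U\in St(n,p)$, tolerance $\tau>0$
\STATE $M:=U^T\tilde U$, \quad $QN:=\tilde U-UM$
\STATE $V_0:=\begin{pmatrix}M&X_0\\N&Y_0\end{pmatrix}$, a Procrustes completion
\FOR{$k=0,1,2,\ldots$}
\STATE $L_k=\begin{pmatrix}A_k&-B_k^T\\B_k&C_k\end{pmatrix}:=\log V_k$
\STATE stop if $\|C_k\|_2\le\tau$
\STATE $V_{k+1}:=V_k\,e^{-\hat C_k}$
\ENDFOR
\ENSURE $\Delta_k:=UA_k+QB_k$
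\end{algorithmic}
\end{algorithm}

\begin{remark}
{\em In \cite{Zimmermann}, $Q$ is the $n\times p$ factor of a qr-decomposition. If $N$ is
singular, as it is for $n<2p$, this $Q$ need not be orthogonal to $U$. That case is covered
as well. After an orthogonal change of the last $p$ coordinates,
$N=\binom{N'}{0}$ with $N'$ of full row rank, and $Q=(Q',Q'')$ with $U^TQ'=0$. Since
$Y_0=(I-NN^T)^{1/2}$, we have $V_0=\operatorname{diag}(V_0',I)$, and all iterates keep this
form. So the output is the one obtained with $Q'$ and $N'$. (Empty blocks are allowed.)}
\end{remark}

\section{Convergence proof}
\label{sec:conv}
We now state the main result. Its proof is divided into an error estimate
(Lemma~\ref{lem:contract}), a bound on the iterates (Lemma~\ref{lem:preserve}) and a bound
on the starting matrix (Lemma~\ref{lem:start}). In convergence statements, the stopping
test is ignored.

\begin{theorem}\label{thm:main}
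Let $U,\tilde U\in St(n,p)$ with $\e=\|U-\tilde U\|_2<\sqrt2$, and let
$\alpha=0.48\,\e^2$. Then there is a unique shortest geodesic from $U$ to $\tilde U$.
All iterates of Alg.~\ref{alg:log} are well defined and converge to $V_\infty=e^{L_\infty}$,
where $L_\infty$ is the lift of $\Log_U(\tilde U)$ and
$\|L_\infty\|_2\le2\arcsin(\e/\sqrt3)$. For all $k\ge0$,
\begin{gather}
\|V_{k+1}-V_\infty\|_F\le\alpha\,\|V_k-V_\infty\|_F,\label{eq:main1}\\
\|\Delta_k-\Log_U(\tilde U)\|_F\le\frac{3\|C_k\|_F}{1-\alpha},\qquad
\|C_k\|_F\le\frac{3\alpha^k}{1-\alpha}\|C_0\|_F.\label{eq:main2}
\end{gather}
If $\e<1$, then in addition
\begin{equation}\label{eq:main3}
\|C_{k+1}\|_2\le\e^2\,\|C_k\|_2 .
\end{equation}
For every $n>p$, the bound $\sqrt2$ cannot be replaced by a larger number.
\end{theorem}

\begin{remark}
{\em Inequality \eqref{eq:main3} concerns the same quantity as the estimate in
\cite{Zimmermann}. In the range $\e<0.0912$ treated there, it gives a factor below $0.0084$
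in place of $\frac12$. Of the eight test cases tabulated in \cite[\S5.2]{Zimmermann}, one
satisfies the earlier hypothesis and seven satisfy that of Theorem~\ref{thm:main}.}
\end{remark}

The first lemma compares an arbitrary iterate with a solution. The two need not be close.

\begin{lemma}\label{lem:contract}
Let $V_*=e^{L_*}$ and $V=e^L$ belong to $\cF$, where $L_*$ is horizontal, $L$ is skew, and
$t=\|L_*\|_2<\pi$, $\|L\|_2<\pi$. Let $C=[L]_{22}$ and $H=-iL$. Then
\[
\|Ve^{-\hat C}-V_*\|_F\le\kappa\,\|V-V_*\|_F,\qquad
\kappa:=\bigl\|[q(t,H)]_{22}\bigr\|_2\le q(t,\|L\|_2).
\]
\end{lemma}
\begin{proof}
Write $V=V_*(I+\hat D)$ with $\Psi=I+D$ orthogonal, and let $T=T_{L_*,L}$.
Since $[L_*]_{22}=0$, the lower diagonal block of \eqref{eq:twopoint} for the pair
$L_*,L$ reads
\[
C=D-TD-\tfrac12DC .
\]
Let $G=I-h(-iC)-\frac12C$. By \eqref{eq:scalar}, $(e^C-I)G=C$, and $G$ is normal with
eigenvalues of modulus at least one. Combining the two identities gives the error formula
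\begin{equation}\label{eq:error}
(\Psi-e^C)\,G=DG-C=TD-D\,h(-iC).
\end{equation}
Consequently,
\[
\|Ve^{-\hat C}-V_*\|_F=\|\Psi-e^C\|_F\le\|TD-D\,h(-iC)\|_F .
\]
We show that the self-adjoint operators $T$ and $Z\mapsto Z\,h(-iC)$ on $\C^{r\times r}$
both have their spectrum in $[0,\kappa]$. Their difference then has norm at most $\kappa$,
and the lemma follows from $\|D\|_F=\|V-V_*\|_F$. Both operators are positive
semidefinite, so only the upper bound is at issue.

Let $L_*v_j=ix_jv_j$ and $Lv_k'=ix_k'v_k'$ with orthonormal bases. For
$Z\in\C^{r\times r}$, put $z_k=\hat Zv_k'$. Then
\[
\langle TZ,Z\rangle=\sum_k\sum_jh(x_k'-x_j)\,|v_j^Hz_k|^2 .
\]
The first $p$ entries of $z_k$ vanish and $L_*$ is horizontal, so
$\sum_jx_j|v_j^Hz_k|^2=-i\,z_k^HL_*z_k=0$. On $[-t,t]$, the convex function
$x\mapsto h(x_k'-x)$ lies below its chord, and the chord has the value $q(t,x_k')$ at $x=0$.
Hence
\[
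\langle TZ,Z\rangle\le\sum_kq(t,x_k')\|z_k\|^2
=\tr\bigl(Z\,[q(t,H)]_{22}\,Z^H\bigr)\le\kappa\|Z\|_F^2 .
\]
Finally, let $Cy=icy$ with $\|y\|=1$. Then $c=\hat y^HH\hat y$. By Jensen's inequality and
\eqref{eq:q}, $h(c)\le\hat y^Hh(H)\hat y\le\hat y^Hq(t,H)\hat y\le\kappa$.
\end{proof}

To use Lemma~\ref{lem:contract}, we must control $\|L_k\|_2$ along the iteration. This is
done with the increasing function
\[
\psi(t)=\frac{\e}{\sqrt3}\,\frac{t}{\sin(t/2)}\quad(0<t\le\pi),\qquad
\psi(0)=\frac{2\e}{\sqrt3}.
\]

\begin{lemma}\label{lem:preserve}
Let $V=e^L\in\cF$ with $L$ skew, $t=\|L\|_2<\pi$ and $C=[L]_{22}$.
\begin{enumerate}
\item[(a)] It holds $\|L-\hat C\|_2\le\psi(t)$. In particular, if $L$ is horizontal, then
$\sin(t/2)\le\e/\sqrt3$.
\item[(b)] If $\|L-\hat C\|_2<\pi$, then $L_+=\log(Ve^{-\hat C})$ is well defined, and
\[
\|L_+\|_2\le\|L-\hat C\|_2,\qquad\|L_+\|_F^2\le\|L\|_F^2-\|C\|_F^2 .
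\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $\mu=\|L-\hat C\|_2>0$. By the spectral theorem,
$\|Lz\|\le\frac{t/2}{\sin(t/2)}\|(V-I)z\|$ for every vector $z$. Hence
$\|LE\|_2\le\frac{\sqrt3}2\psi(t)$.
Let $\binom xy$ be an eigenvector of $L-\hat C$ for the eigenvalue $i\mu$, so that
\[
Ax-B^Ty=i\mu x,\qquad Bx=i\mu y .
\]
Then $x\ne0$. Normalize $\|x\|=1$ and write $x^HAx=i\eta$ with $\eta\in\R$. Eliminating $y$
gives $\|Bx\|^2=\mu^2-\eta\mu$. Therefore
\[
\|LE\|_2^2\ge\|Ax\|^2+\|Bx\|^2\ge\eta^2+\mu^2-\eta\mu\ge\tfrac34\mu^2,
\]
that is, $\mu\le\psi(t)$. If $L$ is horizontal, then $\mu=t$, and $t\le\psi(t)$ is the
second claim.

(b) This is Proposition~\ref{prop:metric} together with
$\|L-\hat C\|_F^2=\|L\|_F^2-\|C\|_F^2$.
\end{proof}

\begin{lemma}\label{lem:start}
Let $\e<\sqrt2$ and let $V_0$ be a Procrustes completion. Then
$Y_0\succeq(1-\e^2/2)I$, the matrix $L_0=\log V_0$ is well defined, and
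\[
\|L_0\|_2\le2\arcsin(\e/\sqrt2),\qquad\|L_0\|_2<3\pi/4 .
\]
\end{lemma}
\begin{proof}
From $(U-\tilde U)^T(U-\tilde U)=2(I-\sym M)$ we get $\sym M\succeq(1-\e^2/2)I\succ0$.
Since $Y_0^2=I-NN^T$ and $M^TM=I-N^TN$, it follows that
$Y_0\succeq\sigma_{\min}(M)I\succeq(1-\e^2/2)I$. The last $r$ columns of $V_0-I$ have the
Gram matrix $2(I-Y_0)\preceq\e^2I$, and the first $p$ columns have norm $\e$. Thus
$\|V_0-I\|_2^2\le2\e^2<4$. So $L_0$ is well defined, and the first bound follows from
$\|V_0-I\|_2=2\sin(\|L_0\|_2/2)$.

For the second bound, let $v=\binom xy$ be an eigenvector of $V_0$ whose eigenvalue $z$ has
$\re z=-c<0$. Then $x\ne0$, since $Y_0\succeq0$. Put
\[
\mu=x^HMx,\qquad\rho=y^HY_0y\ge0,\qquad\delta=\|x\|^2-\|y\|^2 .
\]
The relations $v^HV_0=zv^H$ and $V_0v=zv$ give $\mu+y^HNx=z\|x\|^2$ and
$y^HNx+\rho=z\|y\|^2$, respectively. Hence $\mu=\rho+z\delta$. Moreover,
\[
\|y\|^2\ge\|X_0y\|^2=\|zx-Mx\|^2\ge\|x\|^2-2\re(\bar z\mu)=\|x\|^2+2c\rho-2\delta,
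\]
so $\delta\ge2c\rho$. Therefore $0<\re\mu=\rho-c\delta\le\rho(1-2c^2)$. This forces
$c<1/\sqrt2$, that is, $|\arg z|<3\pi/4$.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Theorem~\ref{thm:main}]
The case $\e=0$ is trivial. Put $\lambda=\e/\sqrt2\in(0,1)$ and
\[
\theta=3\pi/4,\qquad a=1.911,\qquad b=2.083 .
\]
We use the values $2\arcsin\sqrt{2/3}=1.9106\ldots<a$ and
$\sqrt{2/3}\,\theta/\sin(\theta/2)=2.0823\ldots<b$, as well as
\begin{equation}\label{eq:numbers}
q(a,b)=0.954\ldots,\qquad h(a)=0.324\ldots,\qquad q(a,\theta)=1.181\ldots
\end{equation}

{\em Step 1: The limit.} By Lemma~\ref{lem:start}, $\|L_0\|_2<\theta$. Since
$\psi(\theta)\le b\lambda<\theta$, Lemma~\ref{lem:preserve} shows by induction that all
iterates are well defined and that
\[
\|L_k\|_2\le b\lambda\quad(k\ge1),\qquad\sum_{k\geq0}\|C_k\|_F^2\le\|L_0\|_F^2 .
\]
Let $L_\infty$ be a cluster point of $(L_k)$. It is horizontal, and
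$V_\infty=e^{L_\infty}\in\cF$. By Lemma~\ref{lem:preserve}(a) and the convexity of
$\arcsin$ on $[0,1]$,
\[
t:=\|L_\infty\|_2\le2\arcsin(\e/\sqrt3)\le a\lambda<\omega .
\]
By Theorem~\ref{thm:minimal}, the shortest geodesic is unique and $L_\infty$ is the lift of
$\Log_U(\tilde U)$.

{\em Step 2: Contraction.} Let $\kappa_k$ be the factor that Lemma~\ref{lem:contract}
assigns to $V_*=V_\infty$ and $V=V_k$. For $k\ge1$, \eqref{eq:q} and \eqref{eq:numbers} give
\[
\kappa_k\le q(a\lambda,b\lambda)\le\lambda^2q(a,b)\le0.96\lambda^2=\alpha .
\]
For $k=0$, we use the power series of $q$ and the fact that $\sin(x/2)/x$ decreases on
$(0,\pi)$. For $|x|\le\theta$, they yield
\[
q(t,x)-h(t)\le\bigl(q(a,\theta)-h(a)\bigr)\frac{x^2}{\theta^2}
\le\bigl(q(a,\theta)-h(a)\bigr)\frac{1-\cos x}{1-\cos\theta}.
\]
Here $(1-\cos\theta)^{-1}=2-\sqrt2$ and $h(t)\le\lambda^2h(a)$. With $H_0=-iL_0$, we have
$\cos H_0=\sym V_0$, and hence $[I-\cos H_0]_{22}=I-Y_0\preceq\lambda^2I$. Thus
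\[
\kappa_0\le\lambda^2\Bigl(h(a)+(2-\sqrt2)\bigl(q(a,\theta)-h(a)\bigr)\Bigr)
\le0.84\lambda^2\le\alpha .
\]
This proves \eqref{eq:main1} and $V_k\to V_\infty$.

{\em Step 3: Error bounds.} By \eqref{eq:main1},
\[
(1-\alpha)\|V_k-V_\infty\|_F\le\|V_k-V_{k+1}\|_F=\|I-e^{-C_k}\|_F\le\|C_k\|_F .
\]
By \eqref{eq:lip} with $\beta\le(a+\theta)/2<2.14$, we have
$\|L_k-L_\infty\|_F\le3\|V_k-V_\infty\|_F$. Both $\|\Delta_k-\Log_U(\tilde U)\|_F$ and
$\|C_k\|_F$ are at most $\|L_k-L_\infty\|_F$. Together with \eqref{eq:main1}, this gives
\eqref{eq:main2}.

{\em Step 4: The spectral norm.} Let $\e<1$ and $\bar t=2\arcsin(\e/\sqrt2)\le\pi\e/2$. Then
$\psi(\bar t)=\sqrt{2/3}\,\bar t\le\bar t$. By Lemmas~\ref{lem:preserve} and
\ref{lem:start}, both $L_k$ and $L_k-\hat C_k$ have spectral norm at most $\bar t$ for all
$k$. By Proposition~\ref{prop:metric} and the triangle inequality, so does
$L(s)=\log(V_ke^{-s\hat C_k})$ for $0\le s\le1$. Put $R(s)=[L(s)]_{22}-(1-s)C_k$. Then
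$R(0)=0$, $R(1)=C_{k+1}$, and \eqref{eq:dlog} gives
\[
\dot R=T_{L(s)}C_k+\tfrac12(C_kR-RC_k).
\]
Equivalently,
\[
\frac d{ds}\bigl(e^{-sC_k/2}Re^{sC_k/2}\bigr)=e^{-sC_k/2}\,(T_{L(s)}C_k)\,e^{sC_k/2}.
\]
Since $\|\cA_{L(s),L(s)}Z\|_2\le2\bar t\,\|Z\|_2$ for all $Z$, the power series of $h$ gives
$\|T_{L(s)}C_k\|_2\le h(2\bar t)\|C_k\|_2$. Finally,
$h(2\bar t)\le h(\pi\e)\le\e^2h(\pi)=\e^2$. Integration over $[0,1]$ proves
\eqref{eq:main3}.

The optimality of $\sqrt2$ is shown in Section~\ref{sec:special}.
\end{proof}

\section{Examples and further convergence results}
\label{sec:examples}
One family of examples shows that the radii above are sharp. After discussing it, we turn
to asymptotic rates and to other starting matrices.

\subsection{A special case}
\label{sec:special}
Let $j\le\min(p,n-p)$ and $0<t<\pi$. Let $U=(e_1,\dots,e_p)$, and obtain $\tilde U$ by
replacing $e_l$ with $\cos t\,e_l+\sin t\,e_{p+l}$ for $l\le j$. Then $\e=2\sin(t/2)$.
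Omitting the coordinates that stay fixed, we have $M=\cos t\,I_j$ and $N=\sin t\,I_j$, and
\begin{equation}\label{eq:model}
L=\begin{pmatrix}0&-tI_j\\tI_j&0\end{pmatrix}
\end{equation}
is horizontal with $e^L\in\cF$.

For $t>\pi/2$, the only Procrustes completion is
\[
V_0=\begin{pmatrix}\cos t\,I_j&\sin t\,I_j\\\sin t\,I_j&-\cos t\,I_j\end{pmatrix}.
\]
It has the eigenvalue $-1$, so Alg.~\ref{alg:log} breaks down at its first logarithm.
As $t\downarrow\pi/2$, we have $\e\downarrow\sqrt2$. This completes the proof of
Theorem~\ref{thm:main}. The limiting case $j=1$, $t=\pi/2$ is the critical example of
\cite{Zimmermann}, whose failure is attributed in \cite{ZH} to $\det V_0=-1$.
For $j=2$, the breakdown occurs although $\det V_0=1$.

Now let $j=2$, and let $\Gamma\neq0$ be skew of order two. We split
\[
\hat\Gamma=\tfrac12\operatorname{diag}(\Gamma,\Gamma)
+\tfrac12\operatorname{diag}(-\Gamma,\Gamma).
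\]
The first summand commutes with $L$. The second anticommutes with $L$, so $\cA_{L,L}^2$
acts on it as $4t^2$. Hence
\begin{equation}\label{eq:modelT}
T_L\Gamma=\tfrac12h(2t)\,\Gamma .
\end{equation}
At $t=\omega$, the right-hand side of \eqref{eq:dlog} with $Z=\hat\Gamma$ is therefore
horizontal, and it corresponds to a nonzero kernel vector of the differential of $\Exp_U$.
This is the conjugate point of \cite{AM,SZ}, reached at length $\sqrt2\,\omega$.
For $t>\omega$, the geodesic is not shortest. So the constant in
Theorem~\ref{thm:minimal} is optimal.

\subsection{Asymptotic rates}
The accelerated iteration of \cite{ZH} uses the update $V_{k+1}=V_ke^{\hat\Gamma_k}$, where
\[
S_k\Gamma_k+\Gamma_kS_k=C_k,\qquad S_k=\tfrac1{12}B_kB_k^T-\tfrac12I .
\]

\begin{proposition}\label{prop:rates}
Let $L$ be horizontal with $e^L\in\cF$, $t=\|L\|_2$ and $d=\|L\|_F/\sqrt2$.
If $t<\omega$, then both iterations converge to $e^L$ from all sufficiently close
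completions. The asymptotic (root) convergence factors are at most
\[
\frac{1-t\cot t}2=\frac{t^2}6+O(t^4)\qquad\text{and}\qquad
\frac{3-3t\cot t-t^2}{6-t^2}=\frac{t^4}{90}+O(t^6)
\]
for the basic and the accelerated iteration, respectively. Both are less than one, and both
are attained by \eqref{eq:model} with $j=2$. If $d<\sqrt2\,\omega$, then the basic iteration
converges locally with a factor of at most $h(\sqrt2\,d)/2<1$.
\end{proposition}
\begin{proof}
By Ostrowski's theorem \cite[\S10.1]{OR}, a fixed point of a differentiable map is locally
attracting if the spectral radius of the derivative there is less than one, and this
spectral radius is the root convergence factor. The case $L=0$ is trivial.
We use the coordinates $V=e^Le^{\hat\Xi}$ with $\Xi$ skew. By \eqref{eq:dlog},
$[\log V]_{22}=\Xi-T_L\Xi+O(\|\Xi\|^2)$. So the basic iteration has the derivative $T_L$,
and Lemma~\ref{lem:T} gives the claims about it.

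Let $T^0\Xi=\frac1{12}(BB^T\Xi+\Xi BB^T)$. For $\|\Xi\|_F=1$, we have
$\gamma:=\langle T^0\Xi,\Xi\rangle=\frac16\|\Xi B\|_F^2\le t^2/6<1$.
The accelerated iteration has the derivative
\[
I-(I-T^0)^{-1}(I-T_L)=(I-T^0)^{-1}(T_L-T^0).
\]
Its eigenvalues are values of the following quotient, which we bound by \eqref{eq:Tspec}:
\[
0\le\frac{\langle(T_L-T^0)\Xi,\Xi\rangle}{\langle(I-T^0)\Xi,\Xi\rangle}
\le\Bigl(\frac{3h(2t)}{t^2}-1\Bigr)\frac\gamma{1-\gamma}\le\frac{3h(2t)-t^2}{6-t^2}.
\]
This is the stated bound, and it is less than one because $h(2t)<2$. For \eqref{eq:model},
$T^0=\frac{t^2}6I$, and \eqref{eq:modelT} gives equality in both cases.
\end{proof}

\subsection{Dependence on the starting matrix and on the Riemannian distance}
By \eqref{eq:exp}, $\e\le2\sin(\dist(U,\tilde U)/2)$ whenever $\dist(U,\tilde U)\le\pi$.
So Theorem~\ref{thm:main} applies if $\dist(U,\tilde U)<\pi/2$. The example with $j=1$ has
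$\dist(U,\tilde U)=t$. Hence the convergence radius of Alg.~\ref{alg:log} in the Riemannian
distance is exactly $\pi/2$. Other starting matrices reach further.

\begin{theorem}\label{thm:anystart}
Start the iteration of Alg.~\ref{alg:log} from any $V_0\in\cF$ without the eigenvalue $-1$.
\begin{enumerate}
\item[(a)] If $\e<\sqrt3$, then all iterates are well defined and
$\sum_k\|C_k\|_F^2\le\|L_0\|_F^2$. In particular, the algorithm stops for every $\tau>0$.
\item[(b)] If $\e<\sqrt3\sin(\omega/2)=1.47\ldots$, or if $\|L_0\|_F/\sqrt2<\sqrt2\,\omega$,
then all iterates are well defined, the shortest geodesic is unique, and $\Delta_k$
converges linearly to $\Log_U(\tilde U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:preserve}, since $\psi(\pi)=\pi\e/\sqrt3<\pi$.

Under the first hypothesis of (b), every cluster point of $(L_k)$ is thus horizontal, with
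spectral norm at most $\psi(\pi)<\pi$. By Lemma~\ref{lem:preserve}(a), this norm is less than
$\omega$, and Theorem~\ref{thm:minimal} applies.

Under the second hypothesis, Lemma~\ref{lem:preserve}(b) shows by induction that
\[
\|L_k-\hat C_k\|_2\le\|L_k\|_F/\sqrt2\le\|L_0\|_F/\sqrt2<\pi,
\]
and that $C_k\to0$. Every cluster point is the lift of a geodesic from $U$ to $\tilde U$ of
length less than $\sqrt2\,\omega$, and Theorem~\ref{thm:inj} applies.

In both cases, the only cluster point is the lift of $\Log_U(\tilde U)$. So the bounded
sequence $(L_k)$ converges to it, and linearly by Proposition~\ref{prop:rates}.
\end{proof}

\section{Conclusions and outlook}
\label{sec:concl}
The algorithm of \cite{Zimmermann} computes the Riemannian logarithm on the whole ball
$\|U-\tilde U\|_2<\sqrt2$, at an explicit rate that does not depend on $n$ or $p$, and on no
larger ball. Outside this ball, a geodesic obtained by any method is certified to be
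shortest if its lift satisfies $\|L\|_2<\omega$ or $\|L\|_F<2\omega$. Neither constant can
be raised, and the second one gives the injectivity radius.

Two questions are not settled here. First, the largest radius in $\e$ on which every
admissible starting matrix leads to the shortest geodesic is at least $1.47$ by
Theorem~\ref{thm:anystart}. For $2\le p\le n-2$ it is at most $2\sin(\omega/2)=1.698\ldots$,
because \eqref{eq:model} gives a non-minimal fixed point for $t>\omega$. Its exact value is
unknown. Second, we do not know an explicit starting matrix that works for all pairs within
the injectivity radius.

\appendix
\section{An integral bound}
\begin{proposition}\label{prop:integral}
Let $0<t<\pi$ and $|x|\le t$. The function $\sigma_s$ from \eqref{eq:sigma} satisfies
\[
\int_0^1\bigl(1-|\sigma_s(x)|^2\bigr)\frac{ds}s\ge2-h(2t).
\]
\end{proposition}
\begin{proof}
Let $\xi,\eta\in(-\pi,\pi)$, $z=e^{i\xi}$ and $w=e^{-i\eta}$. For $z\ne w$, partial fractions
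give
\[
\int_0^1\bigl(1-\rho_s(\xi)\overline{\rho_s(\eta)}\bigr)\frac{ds}s
=\int_0^1\frac{2(z+w)\,ds}{(1+sz)(1+sw)}
=2\,\frac{z+w}{z-w}\bigl(\log(1+z)-\log(1+w)\bigr).
\]
Here $\frac{z+w}{z-w}=-i\cot\frac{\xi+\eta}2$, and the difference of the logarithms has the
imaginary part $\frac{\xi+\eta}2$. So the real part of the integral is $2-2h(\xi+\eta)$.
By continuity, this also holds for $z=w$.

Put $u=x/t$. Then $\sigma_s(x)$ is the combination of $\rho_s(x),\rho_s(t),\rho_s(-t)$ with
the real weights $1,-\frac u2,\frac u2$, whose sum is one. Expanding the square gives
\[
\int_0^1\bigl(1-|\sigma_s(x)|^2\bigr)\frac{ds}s
=2-u^2h(2t)+2\Bigl(u\bigl(h(t+x)-h(t-x)\bigr)-h(2x)\Bigr).
\]
The last bracket is even in $x$ and vanishes at $x=0$. For $0<x\le t$, the monotonicity of
$h(x)/x^2$ yields
\[
h(t+x)-h(t-x)\ge\frac{h(t+x)}{(t+x)^2}\,4tx\ge\frac{h(2x)}{4x^2}\,4tx=\frac{h(2x)}u .
\]
So the bracket is nonnegative, and $u^2\le1$ finishes the proof.
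\end{proof}

\section{Norm bound for the logarithm of a product}
The following fact is classical; it expresses that the exponential of a compact group does
not increase distances. We include a proof for completeness.

\begin{proposition}\label{prop:metric}
Let $X,Y$ be skew with $\|X-Y\|_2<\pi$. Then $W=e^Xe^{-Y}$ has no eigenvalue $-1$, and
$\|\log W\|\le\|X-Y\|$ in the spectral norm and in the Frobenius norm.
\end{proposition}
\begin{proof}
Let $Z_s=Y+s(X-Y)$. The curve $\gamma(s)=e^{Z_s}e^{-Y}$, $0\le s\le1$, joins $I$ to $W$ in the
orthogonal group. From
\[
\dot\gamma(s)=\int_0^1e^{(1-u)Z_s}(X-Y)e^{uZ_s}\,du\;e^{-Y}
\]
we get $\|\dot\gamma(s)\|\le\|X-Y\|$ in both norms.

Let $\varphi\in[0,\pi]$ be the largest rotation angle of $W$, and let $z$ be a real unit
vector that $W$ rotates by $\varphi$. The spherical curve $\gamma(s)z$ has length at least
$\varphi$. Hence $\varphi\le\|X-Y\|_2<\pi$, which is the claim for the spectral norm.
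The geodesics through $I$ of the bi-invariant Frobenius metric are the one-parameter
groups. So the distance from $I$ to $W$ is the least Frobenius norm of a skew logarithm of
$W$, namely $\|\log W\|_F$. It is at most the length of $\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
{\sc P.-A. Absil and S.~Mataigne}, {\em The ultimate upper bound on the injectivity radius
of the Stiefel manifold}, arXiv:2403.02079, 2024.

\bibitem{ALR}
{\sc E.~Andruchow, G.~Larotonda, and L.~Recht}, {\em Finsler geometry and actions of the
$p$-Schatten unitary groups}, arXiv:0808.2274, 2008.

\bibitem{DMR}
{\sc C.~Dur\'an, L.~Mata-Lorenzo, and L.~Recht}, {\em Metric geometry in homogeneous spaces
of the unitary group of a $C^*$-algebra. Part I: Minimal curves}, Adv. Math., 184 (2004),
pp.~342--366.

\bibitem{EAS}
{\sc A.~Edelman, T.~A. Arias, and S.~T. Smith}, {\em The geometry of algorithms with
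orthogonality constraints}, SIAM J. Matrix Anal. Appl., 20 (1998), pp.~303--353.

\bibitem{Larotonda}
{\sc G.~Larotonda}, {\em Short curves in homogeneous spaces of the unitary group for
unitarily invariant norms}, arXiv:2610.31535, 2026.

\bibitem{MZM}
{\sc S.~Mataigne, R.~Zimmermann, and N.~Miolane}, {\em An efficient algorithm for the
Riemannian logarithm on the Stiefel manifold for a family of Riemannian metrics},
SIAM J. Matrix Anal. Appl., 46 (2025); arXiv:2403.11730.

\bibitem{OR}
{\sc J.~M. Ortega and W.~C. Rheinboldt}, {\em Iterative Solution of Nonlinear Equations in
Several Variables}, Academic Press, New York, 1970.

\bibitem{Rentmeesters}
{\sc Q.~Rentmeesters}, {\em Algorithms for data fitting on some common homogeneous spaces},
PhD thesis, Universit\'e catholique de Louvain, 2013.

\bibitem{Sakai}
{\sc T.~Sakai}, {\em Riemannian Geometry}, American Mathematical Society, Providence, 1996.

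\bibitem{SMAZ}
{\sc J.~Stoye, S.~Mataigne, P.-A. Absil, and R.~Zimmermann}, {\em Shortest geodesic loops,
sectional curvature, and injectivity radius of the Stiefel manifold}, BIT, 66 (2026);
arXiv:2511.01563.

\bibitem{SZ}
{\sc J.~Stoye and R.~Zimmermann}, {\em On the injectivity radius of the Stiefel manifold:
Numerical investigations and an explicit construction of a cut point at short distance},
preprint, 2024.

\bibitem{WangLim}
{\sc R.~T. Wang and L.-H. Lim}, {\em No closed-form formula for Stiefel geodesics},
arXiv:2610.37568, 2026.

\bibitem{Zimmermann}
{\sc R.~Zimmermann}, {\em A matrix-algebraic algorithm for the Riemannian logarithm on the
Stiefel manifold under the canonical metric}, SIAM J. Matrix Anal. Appl., 38 (2017),
pp.~322--342; arXiv:1604.05054.

\bibitem{ZH}
{\sc R.~Zimmermann and K.~H\"uper}, {\em Computing the Riemannian logarithm on the Stiefel
manifold: Metrics, methods, and performance}, SIAM J. Matrix Anal. Appl., 43 (2022),
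pp.~953--980; arXiv:2103.12046.

\bibitem{ZS}
{\sc R.~Zimmermann and J.~Stoye}, {\em High curvature means low rank: On the sectional
curvature of Grassmann and Stiefel manifolds and the underlying matrix trace inequalities},
preprint, 2024.

\end{thebibliography}
\end{document}
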